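\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathrm H}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bU}{\mathbf U}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frX}{\mathfrak X}
\newcommand{\frY}{\mathfrak Y}
\newcommand{\sF}{\mathscr F}
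\newcommand{\sO}{\mathscr O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\dbar}{\overline\partial}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}

\title[The Kodaira problem and ergodic Hodge structures]{The Kodaira problem for K\"ahler manifolds with ergodic Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K\"ahler manifolds, algebraic approximation, Mumford--Tate groups, Ratner's theorem, bounded sets of sheaves}
\subjclass[2020]{32J27, 32G05, 14C30}

\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold. We show that $X$ has arbitrarily small projective deformations if the Hodge structure $\HH^2(X,\Q)$ is ergodic and its Mumford--Tate domain contains a polarizable point. Both conditions concern only the abstract Hodge structure. Nothing is assumed about the canonical bundle, the Kodaira dimension or the Kuranishi space of $X$.
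\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Kodaira problem}

Which compact K\"ahler manifolds have an algebraic approximation, that is, arbitrarily small projective deformations? All surfaces do \cite{Kod63}, and so do all threefolds \cite{Lin}. From dimension four on, Voisin obtained counterexamples by blowing up tori \cite{Voi04}. Peternell then conjectured that minimal models can always be approximated. Graf and Schwald proved this for klt spaces with torsion canonical class whose locally trivial deformations are unobstructed \cite{GS21}. Bakker, Guenancia and Lehn removed the last assumption \cite{BGL22}, and Hacon and Wang have recently proved the whole conjecture \cite{HW26b}.

This leaves the manifolds that are not minimal, among them all uniruled ones. An approximation of $Y$ need not lift to a blowup of $Y$ or to a Mori fibre space over $Y$ \cite{Voi04,Voi06,GS20}. In these examples the reason lies in Hodge theory: the construction forces the presence of Hodge tensors which no polarizable Hodge structure can have. One may ask whether there is any other obstruction.

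\begin{ques}\label{question}
Let $X$ be a compact K\"ahler manifold. Suppose that the Hodge structure $\HH^2(X,\Q)$ can be deformed to a polarizable one in such a way that all its Hodge tensors remain Hodge. Does $X$ have an algebraic approximation?
\end{ques}

The difficulty is that $X$ may be built from a minimal model by means of arbitrary subspaces and coherent sheaves, and all of these have to follow the deformation. In general it does not suffice that their classes remain Hodge, as a curve in its Jacobian shows.

\subsection{Ergodic Hodge structures}

Let $V$ be a rational Hodge structure, not necessarily polarizable. Let $F$ be its Hodge filtration, and let $h(z)$ act on $V^{p,q}$ by $z^{p-q}$ for $z\in\mathrm U(1)$. The \emph{Hodge group} $\bG=\bG(V)$ is the smallest algebraic $\Q$-subgroup of $\mathrm{GL}(V)$ containing the image of $h$. The \emph{Mumford--Tate domain} is $D(V)=\bG(\R)^\circ\cdot F$. The hypothesis of Question~\ref{question} says that this domain contains a polarizable point. We need three subgroups of $\bG$.
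\begin{itemize}
\item $\bN(V)$ is the smallest connected normal $\Q$-subgroup such that $h(\mathrm i)$ induces a Cartan involution of the quotient. It is trivial exactly if $V$ is polarizable.
\item $\Sigma(V)$ is generated by the images of all homomorphisms $\SL_2(\R)\to\bG(\R)$ that commute with $h$.
\item $\bH(V)$ is the smallest algebraic $\Q$-subgroup containing $\Sigma(V)$.
\end{itemize}
One has $\bH\subset\bN$. By Ratner's theorem, $\bH(\R)^\circ\cdot F$ lies in the closure of the orbit $\bG(\Z)\cdot F$. This explains the following name.

\begin{dfn}
$V$ is \emph{ergodic} if $\bH(\C)\cdot F$ is open in $\bN(\C)\cdot F$.
\end{dfn}

For example, suppose that $\bG$ is reductive and that each $\Q$-simple factor of $\bN$ contains a nontrivial image of $\SL_2(\R)$ commuting with $h$. Then all points of $D(V)$ outside a countable union of proper real analytic subsets are ergodic (Lemma~\ref{criteria}).

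\subsection{Main results}

We answer Question~\ref{question} for ergodic Hodge structures.

\begin{thm}[Hodge-theoretic criterion]\label{main}
Let $X$ be a compact K\"ahler manifold. Let $V\subset\HH^2(X,\Q)$ be a sub-Hodge structure such that $V_\R$ contains a K\"ahler class, for instance $V=\HH^2(X,\Q)$. If $V$ is ergodic and $D(V)$ contains a polarizable point, then $X$ has an algebraic approximation over a smooth base.
\end{thm}

The Green--Voisin criterion \cite[Prop.~5.20]{Voi03} and its singular version in \cite{GS21} start from a given deformation over a smooth base. Theorem~\ref{main} produces the deformation. Its last hypothesis cannot be dropped: in Voisin's blowups of tori $\bG$ is commutative, so $V$ is ergodic and $D(V)$ is a single non-polarizable point.

If $h^{2,0}(X)=0$, then $X$ is projective. In the next case, the theorem gives an explicit condition.

\begin{cor}\label{k3type}
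Let $X$ be a compact K\"ahler manifold with $h^{2,0}(X)=1$. Let $T\subset\HH^2(X,\Q)$ be the smallest sub-Hodge structure with $T^{2,0}\ne0$. Assume that $T$ is simple, that its Hodge endomorphisms form a totally real field $K$ (for instance $\Q$), and that $\dim_KT\ge5$. Then $X$ has an algebraic approximation.
\end{cor}

Under our hypotheses, no amount of blowing up destroys approximability.

\begin{cor}\label{permanence}
Let $Y$ satisfy the assumptions of Theorem~\ref{main}. For instance, $Y$ may be a very general complex torus, or a very general hyperk\"ahler manifold with $b_2\ge5$. Let $Z$ be a compact manifold with a projective morphism to a power of $Y$. Then $Z$ has an algebraic approximation, and so does every compact K\"ahler manifold meromorphically dominated by $Z$.
\end{cor}

This applies to the projectivization of every vector bundle on $Y^k$, and to every projective resolution of the blowup of a coherent ideal sheaf. Certain projective bundles over tori were approximated in \cite{DEP05}.

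\begin{rem}
We do not answer Question~\ref{question} in full. Our method gives nothing if $\Sigma$ is trivial, as it is for non-algebraic elliptic surfaces and for K3 surfaces of transcendental rank at most four. Thus Theorem~\ref{main} does not contain the results of \cite{Lin} and \cite{HW26b}.
\end{rem}

\subsection{Method and earlier work}

The proof has three steps.
\begin{itemize}
\item[\textsf{(A)}] A generically finite cover $X'$ of $X$ is projective over a product $Y$ of resolved symplectic varieties, a smooth family of tori, and a manifold with trivial $\bH$ (Theorem~\ref{structure}).
\item[\textsf{(B)}] $Y$ has a deformation over a neighbourhood of $1\in\bH(\C)$ in which $Y$ itself reappears over a dense set of real points (Section~\ref{sec blocks}).
\item[\textsf{(C)}] Each of these copies of $Y$ carries a copy of $X'$. We show that all of them lie in one finite-dimensional family (Theorem~\ref{bounded}). By generic flatness one of the copies deforms along with $Y$, and hence so does $X'$ (Theorem~\ref{lifting}).
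\end{itemize}
No obstruction class is ever computed. Step~\textsf{(A)} uses the existence of good minimal models of K\"ahler manifolds \cite{HW26a}, which rests on the recent preprints \cite{OAI26a,OAI26b}. Steps~\textsf{(B)} and~\textsf{(C)} are independent of these works.

Ratner's theorem was brought to the moduli theory of tori and hyperk\"ahler manifolds by Verbitsky \cite{Ver15}. It was used to compare the members of symplectic families in \cite{AV21,BL22}. Bounded sets of sheaves on K\"ahler spaces are studied in \cite{Tom21}, and on surfaces in \cite{Zho26}. Our boundedness proof combines almost holomorphic line bundles \cite{Don96,Pop13}, Koszul complexes of operators on Bergman spaces \cite{EP96}, and the superconnections of \cite{Blo10,BSW23}. The isotriviality argument in step~\textsf{(A)} is Campana's \cite{Cam06}. For deformations of smooth torus fibrations, compare \cite{CHL19}.

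\section{Basic facts and definitions}

\subsection*{Complex spaces}

Manifolds are connected. A \emph{fibration} is a proper surjective morphism with connected fibres. An \emph{algebraic approximation} of $X$ is a proper flat morphism $\frX\to(S,0)$ with fibre $X$ over $0$, such that $0$ lies in the closure of the set of points with projective fibre.

\begin{thm}[{\cite[Thm.~1.1]{CH24}}]\label{CH}
A fibration between compact K\"ahler manifolds that induces an isomorphism on holomorphic $2$-forms is projective.
\end{thm}

This applies to bimeromorphic morphisms and to fibrations with rationally connected general fibre. By Stein factorization, a meromorphic map of compact K\"ahler manifolds that is generically finite onto its image becomes a projective morphism on every sufficiently high smooth K\"ahler model of its source.

\subsection*{Hodge groups}

A \emph{Hodge structure} is a finite direct sum of pure rational Hodge structures. If $V'$ is a subquotient of a tensor construction on $V$, then $\bG(V)$ acts on $V'$ with image $\bG(V')$. We often add direct summands to $V$, so that one group acts on several Hodge structures. All morphisms between them are then equivariant. The domain $D(V)$ is open in $\bG(\C)\cdot F$. So $gF$ is a Hodge structure for all $g\in\bG(\C)$ near $1$.

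For a normal subgroup or a quotient $\bM$ of $\bG$, consider the real form
\[ \bM^h=\{m\in\bM(\C)\mid\overline m=h(\mathrm i)^{-1}m\,h(\mathrm i)\}. \]
Then $V$ is polarizable if and only if $\bG^h$ is compact \cite[\S2]{Del72}, and $\bN$ is minimal such that $(\bG/\bN)^h$ is compact. If $\bM\subset\bG$ preserves a polarization of $V_\R$, then $\bM^h$ is compact. Real points commuting with $h$ lie in $\bM^h$.

\begin{lem}\label{ratner}
\begin{enumerate}
\item $\bH$ is connected, perfect and contained in $\bN$.
\item For $V'$ as above, $\Sigma(V)\to\Sigma(V')$ and $\bH(V)\to\bH(V')$ are surjective.
\item If $\Gamma\subset\bH(\Q)$ is arithmetic, the closure of $\Gamma\Sigma$ contains $\bH(\R)^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\SL_2(\R)$ is connected and perfect, and it maps trivially to any compact group. This gives (1). The map of Lie algebras $\frg(V)\to\frg(V')$ is surjective on the parts of type $(0,0)$. Homomorphisms from $\mathfrak{sl}_2(\R)$ lift along surjections, whence (2). As $\bH$ has no characters, $\Gamma$ is a lattice. The group $\Sigma$ is generated by unipotent one-parameter subgroups, so (3) is Ratner's theorem \cite{Rat91} together with \cite[Prop.~3.2]{Sha91}.
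\end{proof}

The hypotheses of Theorem~\ref{main} will be used only through the condition
\begin{equation}\tag{$*$}\label{star}
\text{there are $g\in\bH(V)(\C)$ arbitrarily close to $1$ such that $gF$ is polarizable.}
\end{equation}
By Lemma~\ref{ratner}, it passes to subquotients of tensor constructions.

\begin{lem}\label{density}
If $V$ is ergodic and $D(V)$ contains a polarizable point, then $V$ satisfies \eqref{star}.
\end{lem}

\begin{proof}
Call a homomorphism $k$ from $\mathrm U(1)$ to the real points of a $\Q$-group \emph{polarizable} if $\bM^k$ is compact, where $\bM$ is the smallest $\Q$-subgroup containing its image. This is stable under images, under products, and under lifting along homomorphisms with finite kernel.

The unipotent radical $\bU$ of $\bG$ lies in $\bN$. Write $\bG/\bU$ as an almost direct product $(\bN/\bU)\cdot\bP$ over $\Q$. Let $aha^{-1}$ be polarizable, with $a\in\bG(\R)^\circ$. Write $a\equiv np$ modulo $\bU$, with $n\in\bN(\R)^\circ$ and $p\in\bP(\R)^\circ$. Then $nhn^{-1}$ agrees with $h$ in $\bG/\bN$ and with $aha^{-1}$ in $(\bG/\bU)/\bP$. So it is polarizable modulo $\bU$. By Mostow's theorem, a conjugate under $\bU(\R)$ takes values in a Levi subgroup defined over $\Q$. This conjugate is polarizable.

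Thus $n_0F$ is polarizable for some $n_0\in\bN(\R)$. So is $qn_0F$ for each $q$ in the dense subgroup $\bN(\Q)\subset\bN(\R)$. Hence polarizable points of $\bN(\C)\cdot F$ come arbitrarily close to $F$. By ergodicity, the orbit map $\bH(\C)\to\bN(\C)\cdot F$ is open.
\end{proof}

\begin{lem}\label{criteria}
\begin{enumerate}
\item If $\bH\ne1$ and the centralizer of $h$ in $\bH(\C)$ acts irreducibly on $\frg_\C/F^0\frg_\C$, then $V$ is ergodic.
\item Suppose that $\bG$ is reductive and that each $\Q$-simple factor of $\bN$ contains a nontrivial image of $\SL_2(\R)$ commuting with $h$. Then the points of $D(V)$ outside a countable union of proper real analytic subsets are ergodic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\frh$ be the Lie algebra of $\bH$. If $\frh_\C\to\frg_\C/F^0$ is not onto, it is zero. Then $\frh\subset F^0\cap\overline{F^0}$ commutes with $h$, hence with $\bG$. This is impossible, since $\bH$ is perfect and nontrivial.

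(2) For each of the countably many $\Q$-subgroups $\bM$, the conditions $a\Sigma a^{-1}\subset\bM(\R)$ and $a\,h(\mathrm U(1))\,a^{-1}\subset\bM(\R)$ are real analytic in $a\in\bG(\R)^\circ$. For very general $a$, the point $aF$ therefore has Hodge group $\bG$, and its group $\bH$ contains all conjugates of $\Sigma$. It then contains the derived group of $\bN$.
\end{proof}

\subsection*{K\"ahler classes}

Let $X$ be a compact K\"ahler manifold and $V\subset\HH^2(X,\Q)$ a sub-Hodge structure. We call $V$ \emph{K\"ahler} if $V_\R$ contains a K\"ahler class. For every Hodge class $c$ on $X$, the multilinear form $\int_Xc\,a_1\cdots a_k$ on $V$ is $\bG(V)$-invariant. Let $L$ be the identity component of the centralizer of $h$ in $\bG(\R)$. It contains $\Sigma$.

\begin{lem}\label{cone}
Let $V$ be K\"ahler.
\begin{enumerate}
\item $L$ preserves the set of K\"ahler classes in $V_\R$.
\item If $\bH(V)=1$, then $\bH(\HH^2(X,\Q))=1$.
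\item If $V$ satisfies \eqref{star}, then so does $\HH^2(X,\Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{DP04}, the K\"ahler cone is a connected component of the set of real $(1,1)$-classes with positive volume on every subvariety. This gives (1).

The kernel $\bM$ of $\bG(\HH^2(X,\Q))\to\bG(V)$ fixes a K\"ahler class. It therefore preserves the associated polarization of $\HH^2(X,\R)$, and $\bM^h$ is compact. This gives (2). As $\bM$ is normal, $\bM^{h'}$ is compact for every point $h'$ of the Mumford--Tate domain. So $h'$ is polarizable as soon as its restriction to $V$ is, and (3) follows from Lemma~\ref{ratner}(2).
\end{proof}

\begin{lem}\label{projective}
If $V$ is K\"ahler and polarizable, then $X$ is projective.
\end{lem}

\begin{proof}
The groups $L\subset\bG^h$ are compact. By averaging, we find an $L$-invariant K\"ahler class $\omega\in V_\R$. Write $\frg_\R=\frg_0\oplus\frg_1\oplus\frg_2$, where $\frg_j$ has types $\pm(j,-j)$. The Lie algebra of $\bG^h$ is $\frg_0\oplus\mathrm i\frg_1\oplus\frg_2$. Let $\Delta$ be the sum of squares of an orthonormal basis for an invariant inner product. The classes $\omega_t=e^{t\Delta}\omega$ are real, $L$-invariant and of type $(1,1)$. They converge to a $\bG$-invariant class $\omega_\infty$.

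Since $\frg_0$ and $\frg_2$ kill $\omega_t$, we have $\Delta\omega_t=-\sum p_j^2\omega_t$ for a basis $(p_j)$ of $\frg_1$. Write $p_j\omega_t=\sigma_j+\overline\sigma_j$ with $\sigma_j$ of type $(2,0)$. For a subvariety $Z$ of dimension $d$, invariance of the intersection form gives
\[ \frac{d}{dt}\int_Z\omega_t^d=2d(d-1)\sum_j\int_Z\sigma_j\overline\sigma_j\,\omega_t^{d-2}. \]
This is nonnegative as long as $\omega_t$ is K\"ahler. By \cite{DP04}, $\omega_t$ is K\"ahler for all $t\le\infty$. Now $\omega_\infty$ is a real combination of Hodge classes, so there is a rational K\"ahler class.
\end{proof}

\begin{lem}\label{fibre}
Let $f\colon Z\to B$ be a fibration from a compact K\"ahler manifold to a projective manifold. If $\bH(\HH^2(Z_b,\Q))=1$ for one smooth fibre $Z_b$, then $\bH(\HH^2(Z,\Q))=1$.
\end{lem}

\begin{proof}
We may assume $e=\dim Z_b>0$. Suppose that one of the groups $\SL_2(\R)$ generating $\Sigma$ acts nontrivially on $\HH^2(Z,\R)$. It acts nontrivially on $\HH^{1,1}$, as otherwise it would preserve a polarization. Let $m>0$ be the highest weight of its diagonal subgroup $(a_t)$ on $\HH^{1,1}$. For a general K\"ahler class $\omega$, the class $\eta=\lim e^{-mt}a_t\omega$ is nonzero and of weight $m$. It is nef by Lemma~\ref{cone}(1), and $\eta|_{Z_b}=0$ by equivariance.

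Let $T\in\eta$ be a closed positive current and $\omega_B$ a K\"ahler form on $B$. The positive current $T\wedge f^*\omega_B^{\dim B}$ has mass zero. Over the locus where $f$ is smooth, $T$ therefore involves only differentials from the base. Being closed, it agrees there with $f^*T_B$, where $T_B$ is a constant multiple of $f_*(T\wedge\omega^e)$. By the support theorem, $T-f^*T_B$ is a real combination of divisors. So $\eta\in f^*\HH^2(B,\R)+\mathrm{NS}(Z)_\R$. This Hodge structure is polarizable, so $\Sigma$ fixes $\eta$, a contradiction.
\end{proof}

\subsection*{Cohesive modules}

A \emph{cohesive module} on a complex manifold is a graded smooth vector bundle $E$ of finite rank with a flat superconnection. The latter is an operator $\A$ of degree one on $E$-valued $(0,\bullet)$-forms that satisfies the $\dbar$-Leibniz rule and $\A^2=0$. We use two facts \cite{Blo10,BSW23}, \cite[Thm.~8.3]{CHL21}. Locally, a cohesive module is isomorphic to the Dolbeault complex of a finite complex of holomorphic vector bundles. Conversely, a coherent sheaf with local free resolutions of bounded length and rank has a resolution by a cohesive module.

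\section{A boundedness criterion for direct images}

Let $\frY\to(U,0)$ be a smooth proper morphism of complex manifolds, with fibres $Y_u$ of dimension $d$. Let $\omega_u$ be a smooth family of K\"ahler forms on the fibres. A set of coherent sheaves on fibres is \emph{bounded} if there are a complex space $S$ over $U$, a coherent sheaf $\sF$ on $\frY\times_US$ and a compact set $S_0\subset S$ with the following property: each member of the set, living on $Y_u$, is isomorphic to $\sF_s$ for some $s\in S_0$ over $u$.

\begin{thm}\label{bounded}
Fix an integer $n$ and a subspace $V_Y\subset\HH^2(Y_0,\Q)$ whose real span contains $[\omega_0]$. There are a class $\lambda\in V_Y$ and a compact neighbourhood $U_0$ of $0$ such that the following holds for every $M$. Consider all $u\in U_0$, all morphisms $f\colon X\to Y_u$ from compact $n$-dimensional manifolds, and all line bundles $A$ on $X$ such that
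\[ \mathrm c_1(A)+f^*[\omega_u]\text{ is K\"ahler}\quad\text{and}\quad\int_X\mathrm{ch}(K_X\otimes A)\,e^{f^*\lambda}\,\mathrm{td}(X)\le M. \]
Then the sheaves $f_*(K_X\otimes A)$ form a bounded set.
\end{thm}

In the proof, \emph{uniform} means independent of $(u,X,f,A)$. We consider finite complexes of Hilbert spaces with uniformly bounded differentials $\delta$. Such a complex is \emph{uniformly Fredholm} if $\id=\delta\tau+\tau\delta+r$, where the norm of $\tau$ and the rank of $r$ are uniformly bounded. Equivalently, the Laplacian $\square=\delta\delta^*+\delta^*\delta$ has a uniform positive lower bound, as a quadratic form, on a subspace of uniformly bounded codimension. For one direction use the subspace $\ker r$, and for the other take for $r$ a spectral projection. The property passes to homotopy retracts, if the maps and the homotopy are uniformly bounded. If $r=0$, we call the complex \emph{uniformly exact}.

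\subsection{A local estimate}

Let $\cK$ be a cohesive resolution of the structure sheaf of the diagonal in $\frY\times_U\frY$. After shrinking $U$, choose finitely many charts of $\frY$, with fibre coordinates $z$ ranging over $|z|<4$, such that the sets $\{|z|<1\}$ cover $\frY$. We take them so small that on the square of each chart, with coordinates $(z,w)$, the module $\cK$ is homotopy equivalent to the Koszul complex of $z-w$.

Give $A$ a metric whose Chern form $\theta$ satisfies $\theta+f^*\omega_u>0$. For an integer $k\ge2$, give $X$ the K\"ahler metric $\eta=\theta/k+f^*\omega_u$. Since $f^*\omega_u\le2\eta$, pulling back forms by $f$ increases pointwise norms at most by a constant. In this subsection, $c$ denotes uniform constants that depend neither on $k$ nor on $M$.

In one of the charts, let $\Omega=f^{-1}\{|z|<3\}$, and let $\varphi_u$ be a smooth family of potentials of $\omega_u$. On $\Omega$ we multiply the metric of $A$ by $e^{-kf^*\varphi_u}$, so that its Chern form becomes $k\eta$. Let $\cD(\Omega)$ be the complex of $A$-valued $(n,\bullet)$-forms $v$ such that $v$ and $\dbar v$ are square integrable, with the graph norm. Let $\cB\subset\cD^0(\Omega)$ be the holomorphic ones. For $|w|\le1$, write $\Kos_w(-)$ for the Koszul complex of the multiplication operators $z_j-w_j$.

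\begin{clm}\label{local}
One can choose $k$, $\lambda$ and $U_0$, independently of $M$, such that the complexes $\Kos_w(\cD(\Omega))$ are uniformly Fredholm.
\end{clm}

\begin{proof}
The open set $\Omega$ is weakly pseudoconvex. So in positive degrees the equation $\dbar v'=v$, for closed $v$, has a solution with $\|v'\|^2\le ck^{-1}\|v\|^2$ \cite[Ch.~VIII, Thm.~6.1]{Dem}. Thus $\cD(\Omega)/\cB$ is uniformly exact, and so is its Koszul complex, which is an iterated extension of copies of it. It suffices to treat $\Kos_w(\cB)$.

Let $T_j$ be multiplication by $z_j-w_j$ on $\cB$. For $s\in\cB$ we have $(\overline z_j-\overline w_j)s=T_j^*s+R_js$, where $R_js$ is the minimal solution of $\dbar v=d\overline z_j\wedge s$. Hence $\|R_j\|^2\le c/k$. One computes $[T_j^*,T_i]=R_i^*R_j$. The Laplacian of $\Kos_w(\cB)$ therefore differs from $(\sum T_j^*T_j)\otimes\id$ by an operator of norm at most $c/k$. Let $\mathcal V\subset\cB$ be the spectral subspace of $\sum T_j^*T_j$ for the interval $[0,\frac14]$. We will show that $\dim\mathcal V\le M$ if $k$ is large, which proves the claim.

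Choose an integral class $\lambda\in V_Y$ within distance $c$ of $k[\omega_0]$, and choose $U_0$ so small that $k(\omega_u-\omega_0)$ has sup norm at most $1$ in a fixed smooth trivialization. Then $\lambda$ is the class of a smooth hermitian line bundle $\mathcal L$ on $Y_u$ with a connection whose Chern form is $k\omega_u+\beta$, where $|\beta|\le c$. Let $\mathbb D=\dbar+\dbar^*$ be the Dirac operator on $(n,\bullet)$-forms on $X$ with values in $A\otimes f^*\mathcal L$. The Chern form of this bundle is $k\eta+f^*\beta$. By the Bochner--Kodaira formula, $\mathbb D^2\ge2\pi k-c\ge k$ on $(n,q)$-forms with $q$ odd. So the kernel of $\mathbb D$ on even forms has dimension equal to the index, which is at most $M$, and $\mathbb D^2\ge k$ on its orthogonal complement.

On the chart, $\beta$ has a primitive bounded by $c$. So there $\mathcal L$ is isometric to the trivial bundle with metric $e^{-k\varphi_u}$, and the two connections differ by a form bounded by $c$. Let $\chi$ be a cutoff function equal to $1$ for $|z|\le2$ and supported in $|z|<3$. For $s\in\mathcal V$, regard $\chi s$ as a section of $K_X\otimes A\otimes f^*\mathcal L$. Then $\|\mathbb D(\chi s)\|\le c\|s\|$. Moreover $\|\chi s\|^2\ge\frac34\|s\|^2$, because $\int|z-w|^2|s|^2\le\frac14\|s\|^2$. For large $k$, projecting $\chi s$ to $\ker\mathbb D$ is therefore injective on $\mathcal V$.
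\end{proof}

From now on $k$ is fixed. The weights $e^{-k\varphi_u}$ change norms only by uniform factors.

\subsection{A resolution by Hilbert bundles}

Put $Y=Y_u$. For $y\in Y$, let $\cH_y$ be the complex of $(n,\bullet)$-forms on $X$ with values in $A\otimes f^*(\cK|_{Y\times\{y\}})$, again with the graph norm of $\dbar$. Write $\cK$ as the image of a smooth projector on a trivial bundle. Then $\cH_y$ is the image of a projector on a fixed Hilbert space, and the $\cH_y$ form a Hilbert bundle $\cH$ on $Y$. The superconnection of $\cK$ induces a flat superconnection on $\cH$, whose part of form degree zero is the differential of $\cH_y$.

Call a tensor on $Y$ \emph{controlled} if each of its derivatives is uniformly bounded. The projector and the coefficients of the superconnection are controlled, because apart from $\dbar$ on $X$ they act through pullbacks of fixed smooth forms.

Forms on $X\times Y$ that are smooth in $y$, with values in the local domain of $\dbar$ on $X$, give a fine resolution of $\sO_{X\times Y}$. The map $f\times\id$ is transverse to the diagonal, and the preimage of the diagonal is the graph of $f$. Hence the complex of sheaves of $\cH$-valued $(0,\bullet)$-forms represents $Rf_*(K_X\otimes A)$. By relative Kodaira vanishing, this is $f_*(K_X\otimes A)$.

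\begin{clm}
The complexes $\cH_y$ are uniformly Fredholm.
\end{clm}

\begin{proof}
Let the second variable of $\frY\times_U\frY$ range over the part $|w|<\frac32$ of a chart. On the square of the chart, let $\phi\colon\cK\to\Kos$ and $\psi\colon\Kos\to\cK$ be mutually inverse homotopy equivalences with the Koszul complex. The complexes $\Hom(\Kos,\cK)$ and $\End(\cK)$ consist of fine sheaves and are acyclic off the diagonal. So after a homotopy, $\psi$ vanishes for $|z|\ge2$. Then $\psi\phi$ extends by zero to an endomorphism of $\cK$. It is homotopic to the identity near the diagonal, and hence everywhere.

These maps and homotopies are smooth tensors that do not depend on $X$. Pulling them back exhibits $\cH_y$ as a uniformly bounded homotopy retract of $\Kos_w(\cD(\Omega))$. Now apply Claim~\ref{local}.
\end{proof}

\subsection{Reduction to finite rank}

\begin{clm}\label{finite}
The sheaf $f_*(K_X\otimes A)$ is quasi-isomorphic to a cohesive module $E$ with controlled superconnection, where $E$ is the image of a controlled projector on a trivial graded bundle of uniformly bounded rank and length.
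\end{clm}

\begin{proof}
Let $\cH$ live in degrees $[a,b]$. By descending induction we construct a complex of bundles $E$ and a controlled chain map $E\to\cH$ with uniformly exact cone. Suppose that $E^{>j}$ has been constructed, where $a\le j\le b$, and that the Laplacian of the cone $C$ is uniformly positive in degrees $>j$. The cone is uniformly Fredholm. The projector $P=\id-\delta^*\square^{-1}\delta$ onto the cycles $Z^j\subset C^j$ is controlled.

For $y_0\in Y$ put $Q=r(Z^j_{y_0})$, with $r$ as in the definition of a uniformly Fredholm complex. The dimension of $Q$ is uniformly bounded. The map
\[ \delta+P_y\colon C^{j-1}_y\oplus Q\longrightarrow Z^j_y \]
has a uniformly bounded right inverse at $y=y_0$, and hence on a ball of uniform radius. Cover $Y$ by a uniformly bounded number of such balls. Let $E^j$ be the trivial bundle whose fibre is the sum of the corresponding spaces $Q$, and map it to $C^j=\cH^j\oplus E^{j+1}$ by $P$. This completes the inductive step. After the step $j=a$, let $E^{a-1}$ be the bundle of cycles in $C^{a-1}=E^a$. Now $\delta^*\square^{-1}$ is a controlled contraction of the cone.

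The mapping cylinder of $E\to\cH$ is $\cH'=\cH\oplus\mathrm{Cone}(\id_E)$. By the contraction, it is also the direct sum of $E$ and a contractible complex. This gives a controlled inclusion $i\colon E\to\cH'$, projection $p$ and homotopy $\tau$, with $\id-ip=\delta\tau+\tau\delta$ and $\tau i=p\tau=\tau^2=0$.

Let $\mathbb E$ be the sum of $\delta$ and a controlled $(0,1)$-connection on $E$. Then $\left(\begin{smallmatrix}\mathbb E&1\\-\mathbb E^2&-\mathbb E\end{smallmatrix}\right)$ is an acyclic flat superconnection on $\mathrm{Cone}(\id_E)$. So $\cH'$ has a controlled flat superconnection $\delta+\rho$ with the same cohomology sheaves as $\cH$, where $\rho$ raises the form degree. By the homological perturbation lemma, the finite sum
\[ \A=\delta+\sum_{m\ge0}p\,\rho\,(-\tau\rho)^m\,i \]
is a flat superconnection on $E$, again with the same cohomology sheaves.
\end{proof}

\subsection{Proof of Theorem~\ref{bounded}}

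Trivialize $\frY$ smoothly in such a way that the horizontal slices are complex submanifolds \cite[Prop.~9.5]{Voi02}. Then the operators $\dbar_u$ act on a fixed space of forms and depend holomorphically on $u$. By Claim~\ref{finite} and the Arzel\`a--Ascoli theorem, the data $(u,E,\A)$ form a relatively compact set in the smooth topology. So it suffices to treat those close to one cohesive module $(u_0,E,\A_0)$. Nearby projectors are conjugate, and we may keep $E$ fixed.

We now follow Kuranishi; see \cite{Wei23} for the case of a fixed complex structure. Extend $\dbar_u$ to $E$ by a fixed connection, and write $\A=\A_0+(\dbar_u-\dbar_{u_0})+\alpha$. The operator $\delta_0=[\A_0,-]$ defines an elliptic complex. By the implicit function theorem in a Sobolev space of high order, a gauge transformation close to the identity achieves $\delta_0^*\alpha=0$.

The equations $\delta_0^*\alpha=0$ and $\A^2=0$ are holomorphic in $(u,\alpha)$. Their linearization in $\alpha$ has finite-dimensional kernel and closed range. So near $(u_0,0)$ they define a finite-dimensional complex space. The solutions and the gauge transformations are smooth by elliptic regularity. Let $S$ be a resolution of the reduction of that space. Then $\A+\dbar_S$ is a cohesive module on $\frY\times_US$. Let $\sF$ be its cohomology sheaf in degree zero.

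At a point $s$ coming from one of our sheaves, the fibre complex is exact in positive degrees. So the total complex is locally split exact in positive degrees along that fibre, and the formation of $\sF$ commutes with restriction to it. Thus $\sF_s\cong f_*(K_X\otimes A)$. \qed

\section{Lifting deformations along projective morphisms}

\begin{dfn}
Let $Y$ be a compact K\"ahler manifold. A \emph{recurrent deformation} of $Y$ consists of a K\"ahler sub-Hodge structure $V_Y\subset\HH^2(Y,\Q)$, a Hodge structure $V$ having $V_Y$ as a direct summand, and a smooth proper family $\frY\to U$ with $Y_1=Y$ over a contractible neighbourhood $U$ of $1\in\bH(V)(\C)$. We require the following.
\begin{itemize}
\item[(R1)] For $g\in U$, the space $V_Y$ is a sub-Hodge structure of $\HH^2(Y_g,\Q)$ with Hodge filtration $gF$.
\item[(R2)] There is an arithmetic subgroup $\Gamma\subset\bH(\Q)$ such that for all $\gamma\in\Gamma$ and $\ell\in\Sigma$ with $g=\gamma\ell\in U$, there is an isomorphism $\phi_g\colon Y\to Y_g$ with $\phi_g^*=\gamma^{-1}$ on $V_Y$.
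\end{itemize}
\end{dfn}

We may add direct summands to $V$ and pull back the family. It follows that a product has a recurrent deformation if its factors do. If $\bH(\HH^2(Y,\Q))=1$, the constant family is recurrent.

\begin{thm}\label{lifting}
Let $Y$ have a recurrent deformation, and let $f\colon X\to Y$ be a projective morphism from a compact manifold. Let a finite group $\Phi$ act on $X$. If $\HH^2(X,\Q)$ satisfies \eqref{star}, then $X$ has a $\Phi$-equivariant algebraic approximation over a smooth base.
\end{thm}

The action of $\Phi$ need not be compatible with $f$.

\begin{proof}
We may assume that $\HH^2(X,\Q)$ is a summand of $V$. Choose an $f$-ample line bundle $A$ such that $K_X\otimes A$ embeds $X$ in $\mathbb P(f_*(K_X\otimes A))$. Choose a K\"ahler class $\beta\in V_{Y,\R}$ such that $\mathrm c_1(A)+f^*\beta$ is K\"ahler. For real $g$, the class $g\beta$ has type $(1,1)$ on $Y_g$. By the stability theorem of Kodaira and Spencer, there is a smooth family of K\"ahler forms $\omega_u$ near $u=1$ with $[\omega_g]=g\beta$ for real $g$. Let $\lambda$ and $U_0$ be given by Theorem~\ref{bounded}.

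For each $g=\gamma\ell$ in $\Gamma\Sigma\cap U_0$, put $f_g=\phi_g\circ f\colon X\to Y_g$. On $V_Y$ we have $f_g^*=\ell\circ f^*\circ g^{-1}$. Hence
\[ \mathrm c_1(A)+f_g^*[\omega_g]=\ell\big(\mathrm c_1(A)+f^*\beta\big) \]
is K\"ahler by Lemma~\ref{cone}(1). Moreover,
\[ \int_X\mathrm{ch}(K_X\otimes A)\,e^{f_g^*\lambda}\,\mathrm{td}(X)=\int_X\mathrm{ch}(K_X\otimes A)\,e^{f^*g^{-1}\lambda}\,\mathrm{td}(X) \]
is bounded. By Theorem~\ref{bounded}, there are $S$, $\sF$ and points $s_g$ in a compact set $S_0\subset S$ with $\sF_{s_g}\cong(f_g)_*(K_X\otimes A)$. So $X$ embeds in the fibre over $s_g$ of $P=\mathbb P(\sF)\to S$. Composing with the elements of $\Phi$ gives an equivariant embedding $j_g$ of $X$ in the fibre power $P^\Phi$ over $S$.

Give $\sO_P(1)$ a metric whose Chern form $\theta$ is positive relative to $\frY\times_US$. For some constant $c$, the form $\theta+c\,\omega_u$ dominates a fixed hermitian form on the fibres of $P$ over $S_0$. The volume of $j_g(X)$ is therefore at most
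\[ \int_X\Big(\sum_{\varphi\in\Phi}\varphi^*\big(\mathrm c_1(K_X\otimes A)+c\,\ell f^*\beta\big)\Big)^{\dim X}. \]
This does not depend on $\ell$, which commutes with each $\varphi^*$. By Bishop's theorem, the cycles $j_g(X)$ lie in a compact subset $\mathcal C_0$ of the relative Barlet space $\mathcal C$ of $\Phi$-invariant cycles of $P^\Phi/S$; see \cite{Bar75,Fuj78}.

Choose an analytic stratification of $\mathcal C$ such that each stratum is a connected manifold mapping to $U$ with constant rank, over which the reduced support of the universal cycle is flat with reduced fibres. Only finitely many strata meet $\mathcal C_0$. If a stratum is not submersive over $U$, the image of its closure lies in a countable union of complex submanifolds of positive codimension. Such a union meets the maximal totally real submanifold $\bH(\R)$ in a null set. So the part of that closure in $\mathcal C_0$ maps to a compact set whose intersection with $\bH(\R)$ is nowhere dense.

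By Lemma~\ref{ratner}(3), our points $g$ are dense near $1\in\bH(\R)$. Hence for some $g=\gamma\ell$, the cycle $j_g(X)$ lies in a submersive stratum. Take a local section through it. We obtain a $\Phi$-equivariant deformation $\frX\to(U',g)$ of $X$, with $U'\subset U$ open, to which $f_g$ and $K_X\otimes A$ extend.

On each fibre $X_u$ near $X$, the space $f^*V_Y+\Q\,\mathrm c_1(K_X\otimes A)$ is thus a sub-Hodge structure. It is K\"ahler, since it is so for $u=g$. By (R1) and (R2), its Hodge filtration is $\gamma^{-1}uF$. By \eqref{star} there are $u'\in\bH(\C)$ arbitrarily close to $1$ such that $u'F$ is polarizable on $\HH^2(X,\Q)$. The points $u=\gamma u'\ell$ come arbitrarily close to $g$, and $\gamma^{-1}uF=u'F$. By Lemma~\ref{projective}, these $X_u$ are projective.
\end{proof}

\section{Recurrent deformations of the building blocks}\label{sec blocks}

\subsection{Symplectic varieties}

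Let $S$ be a primitive symplectic variety. We use the following results of \cite{BL22}. The period map identifies the base of the locally trivial Kuranishi family of $S$ with an open subset of the quadric of the Beauville--Bogomolov form. If $b_2(S)\ge5$, the monodromy group has finite index in the integral orthogonal group, and on each component of the marked moduli space the period map is bijective over Mumford--Tate general points \cite[Thm.~1.1]{BL22}.

\begin{prp}\label{symplectic}
The functorial resolution $Y$ of $S$ has a recurrent deformation.
\end{prp}

\begin{proof}
The functorial resolution is a sequence of blowups that commutes with smooth morphisms \cite[Ch.~3]{Kol07}. So it resolves locally trivial families simultaneously. A suitable combination of the successive exceptional divisors has a relatively ample class $e$, which is respected by all isomorphisms between fibres. Put $V=V_Y=\HH^2(S,\Q)+\Q e$.

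We may assume $\bH\ne1$. Then $\SL_2(\R)$ acts nontrivially and orthogonally on $\HH^{1,1}(S,\R)$, so $b_2(S)\ge5$. Pull back the resolved Kuranishi family by $g\mapsto gF$. This gives (R1). Let $\Gamma$ consist of the monodromy operators in $\bH(\Q)$.

Let $g=\gamma\ell$ be close to $1$, and put $Y'=Y_g$. The variety $S$ marked by $\gamma$ and the variety $S_g$ have the same period, and they lie in the same component of the marked moduli space. Hence there are small deformations $Y_j\to Y$ and $Y'_j\to Y'$, and isomorphisms $\iota_j\colon Y_j\to Y'_j$ inducing $\gamma^{-1}$ on $V_Y$. We show that they converge to an isomorphism.

Fix a K\"ahler class $\beta\in V_{Y,\R}$. Then $g\beta$ is K\"ahler on $Y'$, and $\gamma^{-1}g\beta=\ell\beta$ is K\"ahler on $Y$. Taking $(1,1)$-parts, we find convergent K\"ahler forms $\omega_j\to\omega$ and $\omega_j'\to\omega'$ with $\iota_j^*\omega'_j=\omega_j+dd^c\psi_j$. The graphs of the $\iota_j$ have bounded volume. A subsequence converges to a cycle $Z\subset Y\times Y'$ of degree one over both factors. The $\iota_j$ preserve the normalized symplectic volume forms. So the component $Z_0$ dominating $Y$ also dominates $Y'$, and it is the graph of a bimeromorphic map $\phi$.

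Normalize $\psi_j$ to have mean zero for the symplectic volume form. The function $\psi_j$ is $\omega_j$-psh, and $-\psi_j\circ\iota_j^{-1}$ is $\omega'_j$-psh. Both have mean zero, so both are uniformly bounded above. In the limit, $\phi^*\omega'=\omega+dd^c\psi$ on a Zariski open set, with $\psi$ bounded. So $\omega$ and $\omega'$ pull back to the same class on a resolution of $Z_0$. Then neither projection of $Z_0$ has a fibre of positive dimension, and $\phi$ is an isomorphism. Now $Z_0$ and $Z$ have the same volume. Thus $Z=Z_0$, and $\phi^*=\gamma^{-1}$ on $V_Y$.
\end{proof}

\subsection{Families of tori}

Let $B$ be a quasi-projective manifold and $b\in B$. Let $\Lambda$ be an integral variation of Hodge structure of type $\{(-1,0),(0,-1)\}$ on $B$ with a flat \emph{real} polarization. Then $\Lambda_\Q$ is a semisimple local system, and its endomorphism algebra $E$ is a constant sub-variation of $\Lambda_\Q^*\otimes\Lambda_\Q$ \cite[\S1]{Del87}. On compact K\"ahler manifolds, cohomology with coefficients in such variations carries functorial Hodge structures \cite[\S2]{Zuc79}.

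\begin{lem}\label{monodromy}
\begin{enumerate}
\item $\bH(\Lambda_{b,\Q})$ lies in the unit group $E^\times$. If $B$ is projective, $\bH$ acts on $\HH^1(B,\Lambda_\Q)$ and $\HH^1(B,\Lambda_\Q^*)$ through the coefficients.
\item If the local monodromies at infinity are unipotent, then $\bH$ acts trivially on each isotypic component of $\Lambda_\Q$ on which one of them is nontrivial.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the sub-variation $\mathcal A=\Hom_E(\Lambda_{b,\Q},\Lambda_\Q)$ of $\Hom(\Lambda_{b,\Q},\Lambda_\Q)$. By the double centralizer theorem, its stalks are spanned by parallel transports. The adjoint $x^\dagger$ of a parallel transport $x$ is its inverse. So the real polarization $\operatorname{tr}(x^\dagger y)$ is rational on $\mathcal A$. Hence $\bH$ acts trivially on $\mathcal A_b$, that is, it commutes with the monodromy. For projective $B$, it also acts trivially on the polarizable Hodge structure $\HH^1(B,\mathcal A)$. By semisimplicity, the evaluation map
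\[ \HH^1(B,\mathcal A)\otimes\Lambda_{b,\Q}\longrightarrow\HH^1(B,\Lambda_\Q) \]
is onto. It is an $E$-linear morphism of Hodge structures. The claim follows, and $\Lambda^*$ is treated in the same way.

(2) The isotypic components are sub-variations, so assume that $\Lambda_\Q$ is isotypic and $\bH\ne1$. If $E$ had type $(0,0)$, the perfect group $\bH$ would be central in $\bG$. So $E_\C$ contains a nonzero element of type $(-1,1)$. Its image is a flat subbundle of pure type, which is unitary. The local monodromies are therefore trivial on one irreducible constituent of $\Lambda_\C$. They are then trivial on its Galois conjugates, and hence on $\Lambda$.
\end{proof}

Now let $B$ be projective. Put $\mathscr E=(\Lambda\otimes\sO_B)/F^0$, and let $J=\mathscr E/\Lambda$ be the associated family of tori. For $v\in\HH^1(B,\Lambda_\C)$, let $W(F,v)$ be the torsor obtained by regluing $J$ with the translations given by a cocycle representing $v$.

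\begin{prp}\label{tori}
For real $v$, the manifold $W=W(F,v)$ is K\"ahler and has a recurrent deformation.
\end{prp}

\begin{proof}
Writing the cocycle as the coboundary of a smooth cochain identifies $W$ with $J$ as a smooth manifold, uniquely up to isotopy. The eigenspaces of multiplication by $2$ on $J$ give a splitting
\[ V_Y:=\HH^2(W,\Q)=\HH^2(B,\Q)\oplus\HH^1(B,\Lambda_\Q^*)\oplus\HH^0\big(B,\textstyle\bigwedge^2\Lambda^*_\Q\big). \]
The $\Q$-group $\bP=\HH^1(B,\Lambda_\Q)\rtimes E^\times$ acts on $V_Y$. Here $E^\times$ acts on the coefficients, and a class $w$ acts by $\exp(\iota_w)$, where $\iota_w$ is cup product followed by contraction. It acts faithfully on
\[ V=V_Y\oplus\Lambda_{b,\Q}\oplus\big(\HH^1(B,\Lambda_\Q)\oplus\Q\big), \]
by affine transformations on the last summand. Let $h_0$ be the direct sum Hodge structure on $V$. It normalizes $\bP$.

The forms on $W$ that are invariant under flat real translations form the complex of forms on $B$ with values in $\bigwedge^\bullet\Lambda_\C^*$. This identification respects types, and the complex computes the cohomology of $W$. In particular, the polarization plus a large K\"ahler form from $B$ is a K\"ahler form. The identification of $W$ with $J$ changes the flat coframe along the fibres by a closed $\Lambda_\R$-valued $1$-form representing $v$. With the appropriate sign in $\iota$, the Hodge structure of $W$ on $V_Y$ is therefore $h=vh_0v^{-1}$. We give $V$ this Hodge structure.

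We have $\bG(V,h)\subset\bP\cdot\bG(V,h_0)$, and $h$ agrees with $h_0$ modulo $\bP$. As in Lemma~\ref{ratner}(2), the groups $\Sigma(V,h)$ and $\Sigma(V,h_0)$ have the same image modulo $\bP$. This image is trivial by Lemma~\ref{monodromy}(1). Hence $\bH(V,h)\subset\bP$.

For $g=(w,a)$ in $\bP(\R)$, or in $\bP(\C)$ near $1$, put $W_g=W(aF,w+av)$. Near $1$ this is a holomorphic family. For real $g$, the Hodge filtration of $W_g$ is $gF$ by the above. Both sides are holomorphic in $g$, so (R1) holds.

Let $\ell=(w,a)\in\Sigma$. Then $v^{-1}\ell v$ commutes with $h_0$. So $aF=F$, and $w+av-v$ has type $(0,0)$, hence vanishes in $\HH^1(B,\mathscr E)$. This gives an isomorphism $W\to W_\ell$ isotopic to the identity. Let $\Gamma$ consist of the elements $\gamma=(w',a')$ of $\bH(\Q)$ with $w'$ integral and $a'\in\operatorname{Aut}(\Lambda)$. Translations by sections of $\Lambda$ are trivial, so $a'$ induces an isomorphism $W_\ell\to W_{\gamma\ell}$. By the description of invariant forms, its pullback map on $V_Y$ is $\gamma^{-1}$. This proves (R2).
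\end{proof}

\section{Reduction to the building blocks}

We use two structure theorems. First, a non-uniruled compact K\"ahler manifold has pseudoeffective canonical class \cite{Ou25}. It is then bimeromorphic to a compact K\"ahler klt space with semiample canonical class \cite[Cor.~1.2]{HW26a}. Second, a compact K\"ahler klt space with torsion canonical class has a quasi-\'etale cover $T\times\prod Z_j$, where $T$ is a torus and each $Z_j$ is an irreducible Calabi--Yau or irreducible symplectic variety \cite[Thm.~A]{BGL22}.

\begin{thm}\label{structure}
Let $X$ be a compact K\"ahler manifold. There are a compact K\"ahler manifold $X'$ with an action of a finite group $\Phi$, a projective morphism $X'\to X$ inducing a bimeromorphic morphism $X'/\Phi\to X$, and a projective morphism
\[ X'\longrightarrow Y=Y_0\times W\times Y_1\times\dots\times Y_m. \]
Here $Y_0$ is a compact K\"ahler manifold with $\bH(\HH^2(Y_0,\Q))=1$, the factor $W$ is as in Proposition~\ref{tori}, and $Y_1,\dots,Y_m$ are as in Proposition~\ref{symplectic}.
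\end{thm}

We first show how to spread out fibrations. Recall that the Barlet space of a compact space in Fujiki's class $\mathscr C$ has countably many irreducible components, each compact and in class $\mathscr C$ \cite{Fuj78,Fuj82}. A \emph{base change} will be generically finite and surjective, and we pass to the normalized main component.

\begin{lem}\label{spread}
Let $R\to B$ be a fibration from a normal compact K\"ahler space to a projective variety. For $b$ in a non-meagre set, let $q_b\colon R_b\to Q_b$ be a fibration onto a normal space. After a base change, there are a fibration $Q\to B$, with $Q$ normal and in class $\mathscr C$, and a meromorphic map $R\dashrightarrow Q$ over $B$ that is bimeromorphic to $q_b$ for $b$ in a non-meagre set. If the $q_b$ are equidimensional, then for these $b$ the fibre of $Q$ is isomorphic to $Q_b$.
\end{lem}

\begin{proof}
A cycle in $R_b$ close to a general fibre of $q_b$ is again a fibre. So the general fibres are dense in an irreducible component of the Barlet space of $R_b$. By countability, one component of the relative Barlet space of $R/B$ contains it for a non-meagre set of $b$. Let $Q$ be the normalization of this component, and let $Q\to B'\to B$ be the Stein factorization.

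For $b'$ in a non-meagre set, the fibre of $Q$ over $b'$ is the normalized space of fibres of $q_b$. Over these points, the universal cycle has degree one over $R_b$. So it defines the required map on $R\times_BB'$. If $q_b$ is equidimensional, then $Q_b$ maps holomorphically and bijectively to its space of fibres, and hence is its normalization.
\end{proof}

\subsection{Proof of Theorem~\ref{structure}}

Let $R$ be the base of the maximal rationally connected fibration of $X$. It is not uniruled \cite{GHS03}. It suffices to find a generically finite cover $R'$ of $R$ and a map $R'\dashrightarrow Y$ that is generically finite onto its image. Indeed, we then take for $X'$ a sufficiently high equivariant smooth K\"ahler model of the Galois closure of $X\times_RR'$ over $X$, and apply Theorem~\ref{CH}. We may assume that $R$ is klt with semiample canonical class. Let $R\to B$ be its Iitaka fibration.

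\subsubsection*{Step 1: covering the fibres}
Over a Zariski open set $B^\circ$, the smooth locus $R^\circ$ of $R\to B$ is a topological fibre bundle, by Thom's isotopy lemma. Let $\pi$ be the fundamental group of its fibre, which is finitely generated. For some integer $e$ and a non-meagre set of $b$, the fibre $R_b$ has a quasi-\'etale product cover of degree $e$ as above. Let $\pi'\subset\pi$ be the intersection of all subgroups of index $e$.

We may take for $B^\circ$ an Artin neighbourhood. It is aspherical, and its fundamental group is good in the sense of Serre \cite[Ch.~I, \S2.6]{Ser97}. So the extension $\pi_1(R^\circ)/\pi'$ of $\pi_1(B^\circ)$ by the finite group $\pi/\pi'$ has a subgroup of finite index meeting $\pi/\pi'$ trivially. Replace $R$ by the corresponding finite cover, and $B$ by the Stein factorization.

Now for $b$ in a non-meagre set, $R_b$ is a quasi-\'etale cover of a product $T\times\prod Z_j$. Replace $Z_j$ by the Stein factorization of $R_b\to Z_j$. This is a quasi-\'etale cover of $Z_j$, hence a variety of the same kind. Then the maps $R_b\to Z_j$ are equidimensional fibrations, and $R_b\to\operatorname{Alb}(R_b)\times\prod Z_j$ is finite.

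\subsubsection*{Step 2: the factor $W$}
Let $\Lambda$ be the variation $\HH_1(R_b,\Z)/\text{torsion}$ on $B^\circ$. After a base change, $B$ is smooth, the boundary has normal crossings, and the local monodromies are unipotent. Write $\Lambda_\Q=\Lambda_{1,\Q}\oplus\Lambda_{2,\Q}$, where $\Lambda_1$ collects the isotypic components with trivial local monodromies. Then $\Lambda_1$ extends to a variation on $B$. By Lemma~\ref{monodromy}(2), $\bH$ is trivial on the stalks of $\Lambda_2$.

Let $r\colon\widetilde R\to B$ be a K\"ahler resolution. By the decomposition theorem for K\"ahler morphisms \cite{Sai90}, $R^1r_*\Q$ is the direct image of $\Lambda_\Q^*$ from $B^\circ$, and there is an exact sequence of Hodge structures of weight zero
\[ 0\to\HH^1(B,\Lambda_{1,\Q})\to\HH^1(\widetilde R,r^*\Lambda_{1,\Q})\to\Hom(\Lambda_\Q,\Lambda_{1,\Q})\to0. \]
Lift the projection $\Lambda_\Q\to\Lambda_{1,\Q}$ to a real class $\tau$ of type $(0,0)$, and also to a rational class $\tau'$. After rescaling the lattice $\Lambda_1$, the class $\tau'$ is integral. Write $\tau-\tau'=r^*v$, and let $W=W(F,v)$ be the torsor for $\Lambda_1$.

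The class $\tau$ vanishes in $\HH^1(\widetilde R,r^*\mathscr E)$. So a cocycle for $r^*v+\tau'$ is the coboundary of a holomorphic cochain with values in $r^*\mathscr E$. This cochain defines a morphism $\widetilde R\to W$ over $B$. On the first homology of a general fibre, it induces the projection to $\Lambda_1$, up to sign.

\subsubsection*{Step 3: the factor $Y_0$}
Let $Z_1,\dots,Z_m$ be the factors with $\bH(\HH^2(Z_j,\Q))\ne1$. They are symplectic and not projective, and we may assume that $m$ does not depend on $b$. Let $T_2$ be a quotient of $\operatorname{Alb}(R_b)$ corresponding to $\Lambda_2$. Let $R_b\to Q_b$ be the Stein factorization of $R_b\to T_2\times\prod_{j>m}Z_j$. By Lemma~\ref{cone}(2), $\bH$ is trivial for the second cohomology of a smooth K\"ahler model of $Q_b$.

Apply Lemma~\ref{spread}, and let $Y_0\to B$ be a smooth K\"ahler model of the resulting fibration. By Lemma~\ref{fibre}, $\bH(\HH^2(Y_0,\Q))=1$.

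\subsubsection*{Step 4: the symplectic factors}
For $j\le m$, apply Lemma~\ref{spread} to the maps $R_b\to Z_j$. We get a fibration $\mathcal Z\to B$ whose fibres over a non-meagre set are the varieties $Z_j$. Fix a general point $b$ of this set, with fibre $S_j$. On a K\"ahler resolution of $\mathcal Z$, some holomorphic $2$-form $\sigma$ is nonzero on the fibre over $b$. Otherwise the image of the second rational cohomology in that of the fibre would be K\"ahler and of type $(1,1)$, and the fibre would be projective.

Thus $\sigma$ is symplectic on the regular locus of $S_j$. Its fibrewise degeneracy divisor could meet $S_j$ only in codimension at least two, so it misses $S_j$. Near $b$, vector fields on $B$ therefore have lifts that are $\sigma$-orthogonal to the fibres. They are defined outside codimension two and extend by normality. Their flows show that all nearby fibres are isomorphic to $S_j$.

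A cycle near the graph of an isomorphism is again such a graph, and $S_j$ has no vector fields. So these graphs lie in a component of the relative Barlet space of $\mathcal Z\times S_j$ over $B$ which is generically finite and surjective over $B$. After a base change, we obtain a map $\mathcal Z\dashrightarrow S_j$ that is an isomorphism on general fibres. Let $Y_j$ be the functorial resolution of $S_j$.

We now have a map $R\dashrightarrow Y$. Its component in $Y_0$ determines the point $b$. On the fibres $R_b$ over a non-meagre set, it is generically finite onto its image by Step~1. Hence it is generically finite onto its image. \qed

\subsection{Proof of Theorem~\ref{main}}

By Lemma~\ref{density}, $V$ satisfies \eqref{star}, and we use nothing else. Let $\pi\colon X'\to X$, $\Phi$ and $Y$ be as in Theorem~\ref{structure}. For a $\pi$-ample class $a$, the Hodge structure $\pi^*V+\Q a$ is K\"ahler and satisfies \eqref{star}. By Lemma~\ref{cone}(3), so does $\HH^2(X',\Q)$. By Propositions~\ref{symplectic} and~\ref{tori}, $Y$ has a recurrent deformation. Theorem~\ref{lifting} gives a $\Phi$-equivariant algebraic approximation $\frX'$ of $X'$ over a smooth base.

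The quotient $\frX'/\Phi$ is a deformation of $X'/\Phi$, which has rational singularities. So the morphism $\mu\colon X'/\Phi\to X$ satisfies $\mu_*\sO=\sO_X$ and $R^1\mu_*\sO=0$. By \cite[Prop.~11.4]{KM92}, it extends to a morphism from $\frX'/\Phi$ to a deformation $\frX$ of $X$ over the same base germ. The nearby fibres $X_u$ are K\"ahler manifolds, and $X'_u\to X_u$ is surjective. If $X'_u$ is projective, then $X_u$ is Moishezon, and hence projective. \qed

\subsection{Proof of Corollary~\ref{k3type}}

Put $V=\HH^2(X,\Q)$ and $n=\dim X$. The quotient $V/T$ consists of Hodge classes. So the kernel of $\bG(V)\to\bG(T)$ is unipotent, and its Lie algebra is a sub-Hodge structure of $\Hom(V/T,T)$. If it is nonzero, it contains an element $\xi$ of type $(1,-1)$ with $\sigma=\xi\omega\ne0$ for some K\"ahler class $\omega$. Since $\xi\overline\sigma=0$, invariance of the intersection form gives $\int\sigma\overline\sigma\omega^{n-2}=0$, which is absurd. So $\bG(V)=\bG(T)$ is reductive, and $V$ is the direct sum of $T$ and Hodge classes.

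Decompose $T_\R=\bigoplus T_\tau$ according to the embeddings of $K$. The real plane $\Pi$ underlying $T^{2,0}\oplus T^{0,2}$ lies in one summand $T_{\tau_1}$. The algebra $\frg_\C$ is generated by the Galois conjugates of the derivative of $h$, each of which acts on a single $T_\tau$. So it is a sum of mutually conjugate irreducible subalgebras of the $\mathfrak{sl}(T_{\tau,\C})$, the first of which contains $\operatorname{diag}(1,0,\dots,0,-1)$. By a theorem of Kostant \cite[Thm.~1.2]{Kat90}, they are $\mathfrak{sl}$, $\mathfrak{sp}$ or $\mathfrak{so}$.

Let $\sigma$ span $T^{2,0}$, with $\sigma^m\ne0=\sigma^{m+1}$. In the first two cases, $\sigma+\overline\sigma$ would lie in the $\bG(\C)$-orbit of $\sigma$. This is impossible, because the Hodge group respects cup products and $(\sigma+\overline\sigma)^{2m}\ne0$. So $\bG=\operatorname{Res}_{K/\Q}\SO(T,q)$ for a quadratic form $q$ over $K$.

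By weak approximation, there is a $K$-plane in $T$ that is close to $\Pi$ at $\tau_1$ and definite at every embedding. It defines a point of $D(V)$ whose Hodge group is a compact torus. This point is polarizable.

Let $\Pi^\perp\subset T_{\tau_1}$ be the orthogonal complement, of dimension at least three. Suppose that $\Pi^\perp$ and all $T_\tau$ with $\tau\ne\tau_1$ are definite. Then $L$ is compact and has no invariants in $T_\R$. Averaging a K\"ahler class over $L$ shows that $X$ is projective. Otherwise $\Sigma$ contains $\SO(\Pi^\perp)^\circ$ or some $\SO(T_\tau)^\circ$. In both cases $\bH(\C)\supset\SO(\Pi^\perp_\C)$, since $\bH$ is defined over $\Q$. This group acts irreducibly on $\frg_\C/F^0\cong\Pi^\perp_\C$. By Lemma~\ref{criteria}(1), $V$ is ergodic, and Theorem~\ref{main} applies. \qed

\subsection{Proof of Corollary~\ref{permanence}}

Let $V\subset\HH^2(Y,\Q)$ be as in Theorem~\ref{main}. The image of $V^{\oplus k}$ and a relatively ample class span a K\"ahler sub-Hodge structure of $\HH^2(Z,\Q)$ that satisfies \eqref{star}. By Lemma~\ref{cone}(3), $\HH^2(Z,\Q)$ satisfies \eqref{star}. The same holds after blowing up $Z$, and it then passes to the second cohomology of any K\"ahler manifold dominated by $Z$. The proof of Theorem~\ref{main} now applies.

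The hyperk\"ahler example is covered by the proof of Corollary~\ref{k3type}. A very general torus of dimension $g\ge2$ has Hodge group $\SL_{2g}$, and its Mumford--Tate domain contains abelian varieties. Here $\Sigma=\SL_g(\C)$ acts irreducibly on $\frg_\C/F^0=\Hom(\HH^{1,0},\HH^{0,1})$, so Lemma~\ref{criteria}(1) applies. \qed

\end{document}
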